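\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\e{{\varepsilon}}
\def\p{\partial}
\def\re{{\rm Re}\,}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\vskip10pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\title{The critical power for scattering of large solutions\\
of defocusing semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Solutions of the defocusing wave equation with power $p$ in $n\ge2$ space dimensions
are expected to approach free waves exactly when $p>1+2/(n-1)$.
For large data without symmetry, this has been known only for considerably higher powers.
We show that $1+2/(n-1)$ is the critical power for scattering in
$\dot H^{1/2}\times\dot H^{-1/2}$, and in every Sobolev space strictly between this one and the energy space,
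for arbitrary data of finite conformal energy.
In the energy space itself we improve the known range for every $n\ge3$,
reaching powers below the Strauss exponent.
\end{abstract}

\section{Introduction}

This paper deals with the long-time behavior of solutions of
\begin{equation}\label{IVP}
\left\{
\begin{array}{ll}
u_{tt}-\Delta u+|u|^{p-1}u=0 &\mbox{in}\quad \R^n\times[0,\infty),\\
u(x,0)=f(x),\ u_t(x,0)=g(x), & x\in\R^n,
\end{array}
\right.
\end{equation}
where $n\ge2$, $p>1$ and $(n-2)(p-1)<4$.
The data $(f,g)\in H^1(\R^n)\times L^2(\R^n)$ are real and have finite conformal energy,
\begin{equation}\label{I}
I:=\int_{\R^n}\left\{(1+|x|^2)\left(|\nabla f|^2+g^2+|f|^{p+1}\right)+f^2\right\}dx<\infty.
\end{equation}
They need be neither small nor symmetric.
By Ginibre and Velo \cite{GV85}, (\ref{IVP}) has a unique solution
$u\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$, and its energy is conserved.

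We call $u$ {\it asymptotically free} in $\dot H^s\times\dot H^{s-1}$
if there is a free wave $u^\infty$ of finite energy such that
\begin{equation}\label{ds}
d_s(t):=\left\|\left(u-u^\infty,\ u_t-u^\infty_t\right)(t)\right\|_{\dot H^s\times\dot H^{s-1}}
\longrightarrow0\quad\mbox{as}\ t\to\infty.
\end{equation}
The case $s=1$ is the energy norm, and $s=1/2$ is the Lorentz invariant one.
The problem is to find the powers for which (\ref{ds}) holds.
Free waves decay like $t^{-(n-1)/2}$, so the natural guess is
\begin{equation}\label{conj}
\left\{
\begin{array}{lll}
p>p_*(n) & \Longrightarrow & \mbox{every solution is asymptotically free},\\
1<p\le p_*(n) & \Longrightarrow & \mbox{no solution approaches a non-zero free wave},
\end{array}
\right.
\end{equation}
where
\[
p_*(n):=1+\frac{2}{n-1}.
\]
Negative results for low powers go back to Glassey \cite{G73}.
The difficult part of (\ref{conj}) is the first line.
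For the Schr\"odinger equation, its counterpart was proved in $L^2$ by Tsutsumi and Yajima \cite{TY},
and much later in $H^1$ by Burq, Georgiev, Tzvetkov and Visciglia \cite{BGTV}.

For (\ref{IVP}), Strauss \cite{S68} proved scattering when $n=3$ and $3\le p<5$.
His tool, the conformal identity, has a favorable sign only if $p\ge1+4/(n-1)$.
Some lower powers were reached by Pecher \cite{P82}, Glassey and Pecher \cite{GP},
Ginibre and Velo \cite{GV87} and Hidano \cite{H01}.
The widest ranges known to us without symmetry are
\begin{equation}\label{known}
\left\{
\begin{array}{lll}
p>2\sqrt5-1 & \mbox{for}\ n=2 & \mbox{(Wei and Yang \cite{WY})},\\
p>2.3542 & \mbox{for}\ n=3 & \mbox{(Yang \cite{Y2})},\\
p>\left(1+\sqrt{n^2+4n-4}\right)/(n-1) & \mbox{for}\ n\ge4 & \mbox{(Yang \cite{Y1})},
\end{array}
\right.
\end{equation}
all in the energy norm.
The last range does not even reach the Strauss exponent $p_S(n)$,
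the positive root of $(n-1)p^2-(n+1)p-2=0$.
Radial solutions can be studied by integration along characteristics; see Li and Shen \cite{LS}.

The purpose of this paper is to prove (\ref{conj}) throughout the sub-conformal range
\begin{equation}\label{subconf}
1<p<1+\frac{4}{n-1}
\end{equation}
for every $s\in[1/2,1)$.
For $s=1$ we prove the second line of (\ref{conj}), and the first line when
\begin{equation}\label{p1}
p>p_1(n):=1+\frac{8}{2n-3+\sqrt{4n-3}}.
\end{equation}
One has $p_*(n)<p_1(n)<p_S(n)$.
The value $p_1(2)$ is that of \cite{WY}, while (\ref{p1}) improves (\ref{known}) for all $n\ge3$.
For instance, $p_1(3)=7/3$, and $p_1(4)=1.92\ldots$ replaces $2.09\ldots$.
We do not know whether $s=1$ is admissible for $p_*(n)<p\le p_1(n)$.

Our argument has a parallel in the work of Kato, Takamura and Wakasa \cite{KTW}.
They studied the lifespan for $u_{tt}-u_{xx}=(1+t)^{1-p}|u|^p$,
which comes from an equation with scale-invariant damping.
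When a moment of the data vanishes, the free wave stays in a strip along the light cone.
Its contribution to the nonlinear term is then bounded as soon as $p>2$, although their critical power is $3$.
They exploit this by measuring the wave in the strip and the remainder in different norms.
Now, near the light cone, $|x|^{(n-1)/2}u$ solves an equation of the same form
with the coefficient $t^{-(n-1)(p-1)/2}$, apart from the sign and the angular derivatives.
Moreover, all moments of a Littlewood--Paley piece vanish.
We split each frequency into a wave traveling along the cone, measured in $L^{p+1}$,
and a remainder, measured in $L^2$. This is done in Lemma \ref{lem:key}.

Several ingredients are borrowed.
The device of testing the equation against the solution itself is from \cite{TY}.
The decay of the potential energy is due to \cite{Y1,WY}.
For $n\ge3$ and $p>p_*(n)$, the weighted flux bounds of \cite{Y1} also imply that
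$|x|^{(n-1)/2}u$ has a limit along each outgoing cone.
What we add is a rate of convergence in the whole space at each frequency,
from which both of our positive results follow.

Section 2 contains the precise statements and some standard facts.
Sections 3 and 4 prove scattering below the energy norm and in the energy norm, respectively.
Section 5 treats $p\le p_*(n)$.

\section{Theorems and preliminaries}

From now on we assume $n\ge2$, (\ref{I}) and (\ref{subconf}), and $u$ is the solution of (\ref{IVP}). We put
\[
q:=p+1,\quad \rho:=\frac{n-1}{2},\quad \kappa:=\rho(p-1),\quad F(u):=|u|^{p-1}u.
\]
Then $0<\kappa<2$, and $p>p_*(n)$ means $\kappa>1$.

\begin{thm}\label{T1}
Let $p>p_*(n)$. Then there is a free wave $u^\infty$ of finite energy such that
\[
d_s(t)\le Ct^{-\delta}\quad\mbox{for}\ t\ge1
\]
whenever
\begin{equation}\label{delta}
1-\frac{\kappa}{2}<s<1,\qquad
0<\delta<\min\left\{s-1+\frac{\kappa}{2},\ (1-s)(\kappa-1)\right\}.
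\end{equation}
Here $C=C(n,p,s,\delta,I)$. In particular, every $s\in[1/2,1)$ is admissible.
\end{thm}

\begin{thm}\label{T2}
Let $p>p_1(n)$. Then the free wave of Theorem \ref{T1} also satisfies
$d_1(t)\le Ct^{-\delta}$ for $t\ge1$, with $\delta=\delta(n,p)>0$ and $C=C(n,p,I)$.
\end{thm}

\begin{thm}\label{T3}
Let $1<p\le p_*(n)$. If (\ref{ds}) holds for some $s\in(0,1]$ and some free wave $u^\infty$
of finite energy, then $u^\infty$ has zero energy. If it holds for $s=1$, then $u\equiv0$.
\end{thm}

We write $\|\cdot\|_a$ for the norm of $L^a(\R^n)$, $\langle\cdot,\cdot\rangle$ for the inner product of
$L^2(\R^n)$, and $D=-i\nabla$.
For $\lambda\in2^{\Z}$, let $P_\lambda$ be the usual Littlewood--Paley operator,
with a real radial symbol supported in $\lambda/2\le|\xi|\le2\lambda$.
The {\it profile} of a real function $z=z(x,t)$ is
\[
\psi_z(t):=e^{it|D|}\left(|D|z+iz_t\right)(t).
\]
Free waves of finite energy correspond to constant profiles in $L^2$.
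For $\psi:=\psi_u$ and $\psi^\infty:=\psi_{u^\infty}$ we have
\begin{equation}\label{profile}
\psi'(t)=-ie^{it|D|}F(u(t)),\qquad
d_s(t)=\left\||D|^{s-1}(\psi(t)-\psi^\infty)\right\|_2.
\end{equation}
The conserved energy is
\begin{equation}\label{energy}
\frac12\|\psi(t)\|_2^2+\frac1q\|u(t)\|_q^q\le I.
\end{equation}

Next we recall the Strichartz estimates. Set
\[
r:=\frac{2q}{\kappa}\in(2,\infty),\qquad
b:=\frac{(n+1)(p-1)}{4q}=\frac12-\frac{2-\kappa}{2q}\in\left(0,\frac12\right).
\]
For an interval $J=[T,T']$, let $X:=L^r(J;L^q)$ and $Y:=L^{r'}(J;L^{q'})$.
Since $2/r=(n-1)(1/2-1/q)$, the following holds; see \cite{GV95}.
If $z_{tt}-\Delta z=G$ on $J$, then
\begin{align}
\|P_\lambda(\psi_z(T')-\psi_z(T))\|_2&\le C\lambda^b\|P_\lambda G\|_Y,\label{Str1}\\
\|P_\lambda z\|_X&\le C\lambda^{b-1}\|P_\lambda\psi_z(T)\|_2
+C\lambda^{2b-1}\|P_\lambda G\|_Y,\label{Str2}
\end{align}
with $C=C(n,p)$. H\"older's inequality gives
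\begin{equation}\label{Holder}
\|F(u_1)-F(u_2)\|_Y\le C|J|^{1-\kappa/q}
\sup_{J}\left(\|u_1\|_q+\|u_2\|_q\right)^{p-1}\|u_1-u_2\|_X.
\end{equation}

These estimates justify the calculations of Section 3, as follows.
Let $z$ be the difference of two solutions of (\ref{IVP}).
We sum (\ref{Str1}) and (\ref{Str2}) over $\lambda\ge1$ using $b<1/2$,
treat low frequencies by Bernstein's inequality,
and apply (\ref{energy}) and (\ref{Holder}) on consecutive short intervals.
For $J=[0,T']$ this gives
\begin{equation}\label{stab}
\|z\|_X+\sup_J\|(z,z_t)\|_{H^{1/2}\times H^{-1/2}}
\le C\|(z,z_t)(0)\|_{H^{1/2}\times H^{-1/2}},
\end{equation}
where $C$ depends on $T'$ and on the two energies.
If $f,g\in C_0^\infty$, then $u(t)$ has compact support,
and (\ref{stab}) applied to translates of $u$ shows that $\nabla u\in X$.
By the Gagliardo--Nirenberg inequality,
$\|F(u)\|_2\le C\|u\|_q^{p-\theta}\|\nabla u\|_q^{\theta}$ with $\theta=n(p-1)/(2q)<1$.
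Hence $F(u)\in L^1(J;L^2)$.
Multiplier identities of first order are therefore valid for such data, by mollification.

The last fact concerns free waves whose moments all vanish.
Let ${\cal S}_0$ be the set of $\varphi$ with $\hat\varphi\in C_0^\infty(\R^n\setminus\{0\})$.
For $w=w(x,t)$, put
\[
w^\sharp(\sigma,\omega,t):=t^\rho w((t+\sigma)\omega,t),\qquad
\Sigma_k:=\{(\sigma,\omega):|\sigma|\le k,\ \omega\in S^{n-1}\}.
\]
For $t\ge2k$, polar coordinates give
\begin{equation}\label{sharp}
\|w^\sharp(t)\|_{L^2(\Sigma_k)}\le C\|w(t)\|_2,\qquad
\|w^\sharp(t)\|_{L^q(\Sigma_k)}^q\le Ct^\kappa\|w(t)\|_q^q,
\end{equation}
with $C=C(n)$.
By the method of stationary phase, each $\varphi\in{\cal S}_0$ satisfies
\begin{equation}\label{strip}
|e^{-it|D|}\varphi(x)|\le C_{l,\varphi}(1+t)^{-\rho}\left(1+\big||x|-t\big|\right)^{-l}
\quad\mbox{for all}\ l>0,\ t\ge0,
\end{equation}
and, uniformly on each $\Sigma_k$ as $t\to\infty$,
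\begin{equation}\label{rad}
(e^{-it|D|}\varphi)^\sharp\longrightarrow
{\cal R}\varphi(\sigma,\omega):=c_n\int_0^\infty e^{i\sigma\eta}\eta^\rho\hat\varphi(\eta\omega)d\eta,
\end{equation}
where $c_n\ne0$.
By Plancherel's theorem, the norms of ${\cal R}\varphi$ and $\re{\cal R}\varphi$ in
$L^2(\R\times S^{n-1})$ are fixed positive multiples of $\|\varphi\|_2$.
By density and (\ref{sharp}), the convergence (\ref{rad}) holds in $L^2(\Sigma_k)$ for every $\varphi\in L^2$.

\section{Proof of Theorem \ref{T1}}

The four lemmas of this section are valid for all $0<\kappa<2$. Let
\[
S:=t\p_t+x\cdot\nabla+n-1,\quad L_j:=t\p_j+x_j\p_t,\quad \Omega_{jk}:=x_j\p_k-x_k\p_j.
\]
The estimate (\ref{pot}) below is the one of \cite{Y1,WY}.
We include a proof for all $n\ge2$, using multipliers adapted to null hyperplanes as in \cite{WY}.

\begin{lem}\label{lem:decay}
There is a constant $C=C(n,p)$ such that, for $t\ge1$,
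\begin{gather}
\|u(t)\|_q^q\le CIt^{-\kappa},\label{pot}\\
\|u\|_2^2+\|Su\|_2^2+\sum_j\|L_ju\|_2^2+\sum_{j,k}\|\Omega_{jk}u\|_2^2\le CIt^{2-\kappa},\label{vec}\\
\big\||x|\psi(t)\big\|_2^2\le CIt^{2-\kappa}.\label{xpsi}
\end{gather}
\end{lem}

\begin{pf}
By (\ref{stab}) and weak lower semicontinuity, we may assume $f,g\in C_0^\infty$.
Write $x=(x_1,y)$, and set
\[
m:=n-1,\quad\tau:=t+x_1,\quad\p_\pm:=\p_t\pm\p_1,\quad u_\pm:=\p_\pm u,\quad N:=\frac2q|u|^q.
\]
Then $\p_+\tau=2$, $\p_-\tau=0$ and $\Box:=\p_t^2-\Delta=\p_+\p_--\Delta_y$.
Let $\simeq$ denote equality up to a divergence in $y$, and abbreviate $w:=y\cdot\nabla_yu$.
Direct calculation gives
\begin{align*}
2\tau^2u_+\Box u&\simeq\p_-(\tau^2u_+^2)+\p_+(\tau^2|\nabla_yu|^2)-4\tau|\nabla_yu|^2,\\
2|y|^2u_-\Box u&\simeq\p_+(|y|^2u_-^2)+\p_-(|y|^2|\nabla_yu|^2)+4u_-w,\\
4\tau w\Box u&\simeq\p_+(2\tau u_-w)+\p_-(2\tau u_+w)-4u_-w\\
&\qquad+2m\tau u_+u_-+(4-2m)\tau|\nabla_yu|^2,\\
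2m\tau u\Box u&\simeq\p_-(2m\tau uu_+)-2m\tau u_+u_-+2m\tau|\nabla_yu|^2,
\end{align*}
and
\[
2\left(\tau^2u_++|y|^2u_-+2\tau w+m\tau u\right)F(u)
\simeq\p_+(\tau^2N)+\p_-(|y|^2N)+(2\kappa-4)\tau N.
\]
Adding these five identities and using $2muw+m^2u^2\simeq0$, we find
\[
\p_+A+\p_-B\simeq2(2-\kappa)\tau N,
\]
where
\begin{align*}
A&:=|\tau\nabla_yu+yu_-|^2+\tau^2N=\sum_{j\ge2}(L_ju+\Omega_{1j}u)^2+\tau^2N,\\
B&:=(\tau u_++w+mu)^2+|y|^2|\nabla_yu|^2-w^2+|y|^2N\\
&\ =(Su+L_1u)^2+\sum_{2\le j<k}(\Omega_{jk}u)^2+|y|^2N.
\end{align*}
Thus every Lipschitz function $h=h(\tau)$ satisfies
\begin{equation}\label{identity}
\frac{d}{dt}\int h(A+B)dx=2\int\left\{h'A+(2-\kappa)\tau hN\right\}dx.
\end{equation}
At $t=0$ we have $\int(A+B)dx\le CI$.

First take $h=\max(\tau,1)^{\kappa-2}$.
The integrand on the right of (\ref{identity}) is non-positive for $\tau\le0$.
It is also non-positive for $\tau>1$, because $A\ge\tau^2N$.
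For $0<\tau<1$ it is at most $2N$.
To control this part, multiply (\ref{IVP}) by $2u_+$ to get
$\p_-(u_+^2)+\p_+(|\nabla_yu|^2+N)\simeq0$,
and integrate against $\min\{\max(\tau,0),1\}$. By (\ref{energy}), this gives
\[
\int_0^\infty\!\!\int_{0<\tau<1}N\,dxdt\le CI.
\]
Hence $\int hA\,dx\le CI$.
If $x_1\ge0$ and $t\ge1$, then $hA\ge\tau^\kappa N\ge t^\kappa N$.
The reflection $x_1\mapsto-x_1$ covers the other half-space, and (\ref{pot}) follows.

Next take $h=1$, and add (\ref{identity}) to its reflected version.
The right-hand side becomes $4(2-\kappa)t\int Ndx$.
By (\ref{energy}) and (\ref{pot}), its integral over $[0,t]$ is at most $CIt^{2-\kappa}$.
This bounds $Su\pm L_1u$, $L_ju\pm\Omega_{1j}u$ and $\Omega_{jk}u$ for $j,k\ge2$,
and so all terms of (\ref{vec}) but the first. For that term we use
\[
\langle Su,u\rangle=\frac t2\frac{d}{dt}\|u\|_2^2+\frac{n-2}{2}\|u\|_2^2.
\]
It implies $\frac{d}{dt}\|u\|_2\le t^{-1}\|Su\|_2\le CI^{1/2}t^{-\kappa/2}$ for $t\ge1$.
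Since $\|u(1)\|_2\le CI^{1/2}$, we get (\ref{vec}).

Finally, the Fourier transform shows that
\begin{gather*}
x_je^{it|D|}=e^{it|D|}\left(x_j+it\p_j|D|^{-1}\right),\\
x_j|D|u=-|D|^{-1}\Big\{\sum_k\p_k\Omega_{jk}u+\p_j(x\cdot\nabla+n-1)u\Big\}.
\end{gather*}
Therefore
\[
e^{-it|D|}x_j\psi(t)=iL_ju-\sum_k\p_k|D|^{-1}\Omega_{jk}u-\p_j|D|^{-1}Su,
\]
and (\ref{xpsi}) follows from (\ref{vec}).
\end{pf}

Unless stated otherwise, constants may now depend on $I$, but not on times or frequencies.
The next lemma transfers the decay (\ref{pot}) to $u_t$.

\begin{lem}\label{lem:split}
For $t\ge1$ one can write $|D|u+iu_t=v_1+v_2$, where
\[
\|P_\lambda v_1(t)\|_q\le C\lambda t^{-\kappa/q}\quad\mbox{for all}\ \lambda,
\qquad\|v_2(t)\|_2\le Ct^{-\kappa/2}.
\]
\end{lem}

\begin{pf}
Fix $\zeta_0\in C_0^\infty(\R^n)$ equal to $1$ for $|x|\le2$. Put $\zeta:=\zeta_0(x/t)$ and
\[
v_1:=|D|u-i\,{\rm div}\left(\zeta\frac xtu\right).
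\]
The first bound follows from (\ref{pot}), since $\zeta x/t$ is bounded. The remainder is
\[
-iv_2=(1-\zeta)u_t+\frac{\zeta Su+(\zeta+x\cdot\nabla\zeta)u}{t}.
\]
On the support of $1-\zeta$ we have $|x|\ge2t$, and there we use
\[
(|x|^2-t^2)u_t=\sum_jx_jL_ju-t\{Su-(n-1)u\}.
\]
So $|v_2|\le Ct^{-1}(|u|+|Su|+\sum_j|L_ju|)$ everywhere, and (\ref{vec}) gives the second bound.
\end{pf}

The wave group is not uniformly bounded on $L^q$, even at a fixed frequency.
However, a wave which starts close enough to the origin travels along the cone
like a one-dimensional wave, and for such waves there is no loss.
Fix a Schwartz function $\chi$ with $\chi(0)=1$ and ${\rm supp}\,\hat\chi\subset\{|\xi|\le1/8\}$.
Let $\chi_R$ be multiplication by $\chi(x/R)$.

\begin{lem}\label{lem:transport}
Let $m_1,m_2\in C_0^\infty(\R^n\setminus\{0\})$.
Assume that $\lambda T\ge1$, $R=(T/\lambda)^{1/2}$ and $t,t'\in[T,2T]$. Then
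\[
e^{-it'|D|}m_1(D/\lambda)\,\chi_R\,m_2(D/\lambda)e^{it|D|}
\]
is bounded on $L^q(\R^n)$, uniformly in $\lambda,T,t,t'$.
\end{lem}

\begin{pf}
By scaling we may take $\lambda=1$, so that $T=R^2\ge1$.
We use the angular decomposition of Seeger, Sogge and Stein \cite{SSS}.
Let $\{\omega\}$ be a maximal $R^{-1}$-separated subset of $S^{n-1}$.
Let $\{a_\omega\}$ be a partition of unity, homogeneous of degree zero,
such that $a_\omega$ is supported in $|\xi/|\xi|-\omega|\le2/R$ and
$|\p^\alpha a_\omega|\le C_\alpha R^{|\alpha|}$ for $|\xi|=1$.
Denote by $K_\omega$ and $K'_\omega$ the convolution kernels of
$e^{it|D|}(a_\omega m_2)(D)$ and $e^{-it'|D|}(a_\omega m_1)(D)$.

Suppose $\omega=(1,0,\dots,0)$, and write $\xi=(\xi_1,\eta/R)$.
Then $(\xi_1,\eta)$ stays in a bounded set on the support of $a_\omega m_2$.
All derivatives of $e^{it(|\xi|-\xi_1)}a_\omega m_2$ with respect to $(\xi_1,\eta)$ are uniformly bounded.
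This is trivial for bounded $R$, and for large $R$ it follows from
\[
t(|\xi|-\xi_1)=\frac{t}{R^2}\cdot\frac{|\eta|^2}{|\xi|+\xi_1}.
\]
Hence $|K_\omega(x)|\le C_lR^{1-n}(1+|x_1+t|+|y|/R)^{-l}$ for every $l$.
The same argument applies to $K'_\omega$. After a rotation we obtain, for every $\omega$,
\begin{equation}\label{kernel}
\int|K_\omega(x)|\Big(1+\frac{|x+t\omega|}{R}\Big)^{n+1}dx
+\int|K'_\omega(x)|\Big(1+\frac{|x-t'\omega|}{R}\Big)^{n+1}dx\le C.
\end{equation}

The operator $\chi_R$ moves frequencies by at most $1/(8R)$.
So the operator in the lemma has the kernel
\[
K(x,x')=\sum_{|\omega-\omega'|\le C/R}\int K'_{\omega'}(x-z)\chi(z/R)K_\omega(z-x')dz,
\]
in which each $\omega$ is paired with a bounded number of $\omega'$, and conversely.
We have
\[
1+\frac{|x'-t\omega|}{R}\le\Big(1+\frac{|z|}{R}\Big)\Big(1+\frac{|z-x'+t\omega|}{R}\Big).
\]
Thus (\ref{kernel}) and the decay of $\chi$ give
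\[
\int|K(x,x')|dx\le C\sum_\omega\Big(1+\frac{|x'-t\omega|}{R}\Big)^{-n-1}\le C,
\]
because the points $t\omega$ are $R$-separated.
In the same way $\int|K(x,x')|dx'\le C$. Schur's test now proves the lemma.
\end{pf}

We come to the main estimate. For $1\le T\le T'\le2T$, put
\begin{equation}\label{Psi}
\Psi:=\psi(T')-\psi(T).
\end{equation}

\begin{lem}\label{lem:key}
If $\lambda\ge1/T$, then
\begin{equation}\label{key}
\|P_\lambda\Psi\|_2^2\le C\lambda T^{1-\kappa}.
\end{equation}
Moreover, if $s\le1$ and $1-s<a<1$, then
\begin{equation}\label{low}
\sum_{\lambda<1/T}\lambda^{2s-2}\|P_\lambda\Psi\|_2^2\le C_aT^{2(1-s)-a\kappa}.
\end{equation}
\end{lem}

\begin{pf}
Let $R=(T/\lambda)^{1/2}$.
With $v_1,v_2$ from Lemma \ref{lem:split}, set
\[
\Psi_j:=e^{iT'|D|}v_j(T')-e^{iT|D|}v_j(T)\quad\mbox{for}\ j=1,2,
\]
so that $\Psi=\Psi_1+\Psi_2$.
We split $P_\lambda\Psi=\Phi_0+\Phi$ into a traveling part and a remainder,
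\[
\Phi_0:=P_\lambda\chi_R\Psi_1,\qquad
\Phi:=P_\lambda\chi_R\Psi_2+P_\lambda(1-\chi_R)\Psi.
\]
Since $|1-\chi(x/R)|\le C|x|/R$ and $\lambda T\ge1$, Lemma \ref{lem:split} and (\ref{xpsi}) give
\begin{equation}\label{rem}
\|\Phi\|_2^2\le CT^{-\kappa}+CR^{-2}T^{2-\kappa}\le C\lambda T^{1-\kappa}.
\end{equation}

Let $\tilde P_\lambda:=\sum_{\lambda/8\le\mu\le8\lambda}P_\mu$,
whose symbol is $1$ for $\lambda/4\le|\xi|\le4\lambda$.
Since $1/R\le\lambda$, we have $P_\lambda\chi_R=P_\lambda\chi_R\tilde P_\lambda^2$.
Hence $e^{-it'|D|}P_\lambda\Phi_0$ is the difference of the two functions
\[
\left(e^{-it'|D|}P_\lambda^2\,\chi_R\,\tilde P_\lambda e^{it|D|}\right)\tilde P_\lambda v_1(t),
\qquad t=T',\ T.
\]
By Lemmas \ref{lem:split} and \ref{lem:transport},
\[
\|e^{-it'|D|}P_\lambda\Phi_0\|_q\le C\lambda T^{-\kappa/q}\quad\mbox{for}\ T\le t'\le2T.
\]
Also $\|F(u(t'))\|_{q'}\le CT^{-\kappa p/q}$ by (\ref{pot}). So (\ref{profile}) implies
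\[
|\langle P_\lambda\Psi,\Phi_0\rangle|
\le\int_T^{T'}\left|\langle F(u(t')),e^{-it'|D|}P_\lambda\Phi_0\rangle\right|dt'
\le C\lambda T^{1-\kappa}.
\]
Consequently
\[
\|P_\lambda\Psi\|_2^2\le C\lambda T^{1-\kappa}+\|P_\lambda\Psi\|_2\|\Phi\|_2,
\]
and (\ref{key}) follows from (\ref{rem}).

For (\ref{low}), we apply Hardy's inequality to $\hat\Psi$, which is allowed as $0<a<1\le n/2$.
With (\ref{energy}) and (\ref{xpsi}), it gives
\[
\big\||D|^{-a}\Psi\big\|_2^2\le C_a\big\||x|^a\Psi\big\|_2^2
\le C_a\|\Psi\|_2^{2-2a}\big\||x|\Psi\big\|_2^{2a}\le C_aT^{a(2-\kappa)}.
\]
It remains to use $\lambda^{2s-2}\le T^{2(1-s-a)}\lambda^{-2a}$ for $\lambda<1/T$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T1}]
Let $\kappa>1$, and let $s,\delta$ satisfy (\ref{delta}).
We divide the sum $\sum_\lambda\lambda^{2s-2}\|P_\lambda\Psi\|_2^2$ into three ranges.

\noindent(i) Range $\lambda<1/T$.
By (\ref{low}) with $a$ close to $1$, this part is at most $CT^{-2\delta}$.

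\noindent(ii) Range $1/T\le\lambda\le T^{\kappa-1}$.
By (\ref{key}), this part is at most
\[
CT^{1-\kappa}\sum_\lambda\lambda^{2s-1}
\le C\log(2T)\left\{T^{2(1-s)-\kappa}+T^{-2(1-s)(\kappa-1)}\right\}\le CT^{-2\delta}.
\]

\noindent(iii) Range $\lambda>T^{\kappa-1}$.
By (\ref{energy}), this part is at most $CT^{-2(1-s)(\kappa-1)}\le CT^{-2\delta}$.

Summing over dyadic time intervals, we obtain
\begin{equation}\label{Cauchy}
\left\||D|^{s-1}(\psi(t')-\psi(t))\right\|_2\le Ct^{-\delta}\quad\mbox{for}\ t'\ge t\ge1.
\end{equation}
In particular $\langle\psi(t),\varphi\rangle$ converges for each $\varphi\in{\cal S}_0$.
By (\ref{energy}), $\psi(t)$ then has a weak limit $\psi^\infty$ in $L^2$, which does not depend on $s$.
Let $u^\infty$ be the free wave with this profile.
Letting $t'\to\infty$ in (\ref{Cauchy}) proves the theorem.
\end{pf}

Non-zero limits do occur, in contrast with Theorem \ref{T3}.
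Indeed, take the data $\e(f,g)\not\equiv0$ with $0<\e\le1$, and fix $\varphi\in{\cal S}_0$ with
$\langle|D|f+ig,\varphi\rangle\ne0$.
By (\ref{profile}), (\ref{energy}), (\ref{strip}) and (\ref{pot}),
\[
|\langle\psi^\infty-\psi(0),\varphi\rangle|\le C\e^{2p/q}\int_0^\infty(1+t)^{-\kappa}dt=o(\e).
\]
Hence $\psi^\infty\ne0$ for small $\e$.

\section{Proof of Theorem \ref{T2}}

For $s=1$, Lemma \ref{lem:key} still controls the frequencies well below $T^{\kappa-1}$.
We shall control the frequencies well above
\[
\Lambda:=T^{(q-\kappa p)/(2-\kappa)}
\]
by the Strichartz estimates. The two ranges overlap if
\begin{equation}\label{overlap}
q-\kappa p<(\kappa-1)(2-\kappa),
\end{equation}
that is, if
\[
\rho(\rho-1)(p-1)^2-(4\rho-1)(p-1)+4<0.
\]
The left-hand side equals $1$ at $\kappa=1$ and $-2/\rho$ at $\kappa=2$.
Its only zero in between is $p=p_1(n)$.
So (\ref{overlap}) holds under the assumption of Theorem \ref{T2}.
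It holds in particular at $p=p_S(n)$, where $q=\kappa p$.

\begin{lem}\label{lem:high}
Assume (\ref{overlap}), and let $\Psi$ be as in (\ref{Psi}). Then, for all $\lambda$,
\[
\|P_\lambda\Psi\|_2\le C(\Lambda/\lambda)^{1-2b}.
\]
\end{lem}

\begin{pf}
We work on $J=[T,T']$. For $h\in\R^n$, let
\[
z:=u(\cdot+h)-u,\qquad G_h:=F(u(\cdot+h))-F(u),
\]
so that $\Box z=-G_h$.
Since $1-2b=(2-\kappa)/q$, the estimates (\ref{Holder}) and (\ref{pot}) give
\begin{equation}\label{Gh}
\|G_h\|_Y\le CT^{(q-\kappa p)/q}\|z\|_X=C\Lambda^{1-2b}\|z\|_X.
\end{equation}
We also have $\|u\|_X^2\le CT^{-\kappa/q}$ by (\ref{pot}). Hence (\ref{overlap}) implies
\begin{equation}\label{uX}
\Lambda^{2-2b}\|u\|_X^2\le C\Lambda T^{(q-\kappa p)/q-\kappa/q}=C\Lambda T^{1-\kappa}\le C.
\end{equation}

Let $M\ge1$.
By (\ref{energy}), $\|P_\lambda\psi_z(T)\|_2\le C\min(1,\lambda|h|)$.
So (\ref{Str2}) and (\ref{Gh}) give
\[
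\sum_{\lambda>M\Lambda}\|P_\lambda z\|_X\le C|h|^{1-b}+CM^{2b-1}\|z\|_X.
\]
For the other frequencies, (\ref{uX}) gives
\[
\Big\|\sum_{\lambda\le M\Lambda}P_\lambda z\Big\|_X
\le C\min(1,M\Lambda|h|)\|u\|_X\le C(M\Lambda|h|)^{1-b}\|u\|_X\le C(M|h|)^{1-b}.
\]
The constants are independent of $M$, and $\|z\|_X$ is finite.
Fixing $M$ large, we conclude that $\|z\|_X\le C|h|^{1-b}$.

The kernel $k_\lambda(h)=\lambda^nk_1(\lambda h)$ of $P_\lambda$ is even and has integral zero.
Therefore $P_\lambda F(u)=\int k_\lambda(h)G_h\,dh$, and (\ref{Gh}) shows that
\[
\|P_\lambda F(u)\|_Y\le C\Lambda^{1-2b}\lambda^{b-1}.
\]
The lemma now follows from (\ref{Str1}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{T2}]
By (\ref{overlap}), there is a $\nu\in(0,\kappa-1)$ such that $\Lambda\le T^{\kappa-1-2\nu}$ for all $T\ge1$.
For $\lambda<1/T$ we use (\ref{low}) with $s=1$ and $a=1/2$.
For $1/T\le\lambda\le T^{\kappa-1-\nu}$ we use (\ref{key}),
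and for larger $\lambda$ we use Lemma \ref{lem:high}. The result is
\[
\|\Psi\|_2^2\le C\left\{T^{-\kappa/2}+T^{-\nu}+T^{-2\nu(1-2b)}\right\}.
\]
Summation over dyadic time intervals gives (\ref{Cauchy}) with $s=1$ and some $\delta>0$.
We finish by letting $t'\to\infty$.
\end{pf}

\section{Proof of Theorem \ref{T3}}

As in Glassey \cite{G73}, we pair the solution with a free wave and show that the pairing cannot stay bounded.
Since (\ref{ds}) gives no convergence in $L^q$, we first identify the limit of $u$ in each strip.

\begin{lem}\label{lem:limit}
Assume (\ref{ds}) for some $s\in(0,1]$.
Then there is a real function $U\in L^q(\R\times S^{n-1})$ such that
$u^\sharp(t)\to U$ in $L^2(\Sigma_k)$ for every $k$, and
\begin{equation}\label{dU}
\p_\sigma U=\re{\cal R}(i\psi^\infty).
\end{equation}
\end{lem}

\begin{pf}
For a dyadic number $M>1$, let $\Pi_M:=\sum_{1/M<\lambda\le M}P_\lambda$.
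Write $u=w_1+\Pi_Mu+w_2$, where $w_1$ carries the lower frequencies and $w_2$ the higher ones.

By (\ref{ds}), $|D|^{-1}\Pi_M(\psi(t)-\psi^\infty)\to0$ in $L^2$.
Since $\Pi_Mu=\re e^{-it|D|}|D|^{-1}\Pi_M\psi(t)$, (\ref{sharp}) and (\ref{rad}) show that
\[
(\Pi_Mu)^\sharp(t)\longrightarrow U_M:=\re{\cal R}\left(|D|^{-1}\Pi_M\psi^\infty\right)
\quad\mbox{in}\ L^2(\Sigma_k).
\]
By (\ref{energy}) and (\ref{sharp}), $\|w_2^\sharp\|_{L^2(\Sigma_k)}\le C/M$ for $t\ge2k$.
For $t\ge2(k+M)$, (\ref{sharp}), (\ref{pot}) and Bernstein's inequality give
\[
\|w_1^\sharp\|_{L^q(\Sigma_{k+M})}+M\|\p_\sigma w_1^\sharp\|_{L^q(\Sigma_{k+M})}\le C.
\]
We combine this with the elementary inequality
\[
|w(\sigma)|^q\le\frac CM\int_\sigma^{\sigma+M}\left(|w|^q+M^q|w'|^q\right)d\sigma'
\]
to get $\|w_1^\sharp\|_{L^2(\Sigma_k)}\le C_kM^{-1/q}$. Altogether,
\[
\limsup_{t\to\infty}\|u^\sharp(t)-U_M\|_{L^2(\Sigma_k)}\le C_kM^{-1/q}.
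\]
Hence $u^\sharp(t)$ as $t\to\infty$, and $U_M$ as $M\to\infty$,
converge in each $L^2(\Sigma_k)$ to the same function $U$.
By (\ref{sharp}), (\ref{pot}) and Fatou's lemma, $U\in L^q(\R\times S^{n-1})$.
Finally, (\ref{dU}) is the limit of $\p_\sigma U_M=\re{\cal R}(i\Pi_M\psi^\infty)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T3}]
Let $\varphi\in{\cal S}_0$ and $\phi:=e^{-it|D|}\varphi$. By (\ref{profile}),
\begin{equation}\label{pair}
it^\kappa\frac{d}{dt}\langle\psi(t),\varphi\rangle=t^\kappa\int_{\R^n}F(u)\overline{\phi}\,dx.
\end{equation}
By (\ref{strip}), the $L^q$ norm of $\phi(t)$ over $\big||x|-t\big|>k$ is at most $Ck^{-1}t^{-\kappa/q}$
for $k,t\ge1$.
In view of (\ref{pot}), this region contributes at most $C/k$ to (\ref{pair}).
The strip $\big||x|-t\big|\le k$ contributes
\[
\int_{\Sigma_k}F(u^\sharp)\overline{\phi^\sharp}\left(1+\frac\sigma t\right)^{n-1}d\sigma d\omega.
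\]
Here $F(u^\sharp)$ is bounded in $L^{q'}(\Sigma_k)$, and it tends to $F(U)$ in measure by Lemma \ref{lem:limit}.
So it converges in $L^1(\Sigma_k)$.
Using (\ref{rad}), and letting first $t\to\infty$ and then $k\to\infty$, we obtain
\[
\lim_{t\to\infty}it^\kappa\frac{d}{dt}\langle\psi(t),\varphi\rangle
=\int_{\R\times S^{n-1}}F(U)\overline{{\cal R}\varphi}\,d\sigma d\omega.
\]
The pairing $\langle\psi(t),\varphi\rangle$ is bounded by (\ref{energy}),
whereas $\int_1^\infty t^{-\kappa}dt=\infty$ because $\kappa\le1$.
The limit must therefore be zero.

Now take $\hat\varphi(\eta\omega)=a(\eta)H(\omega)$,
where $a\in C_0^\infty(0,\infty)$ is arbitrary and $H\in C^\infty(S^{n-1})$ is real.
We find that the Fourier transform of
\[
\sigma\longmapsto\int_{S^{n-1}}F(U(\sigma,\omega))H(\omega)d\omega
\]
vanishes on $(0,\infty)$.
This function is real, so its Fourier transform is supported at the origin and it is a polynomial.
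As it belongs to $L^{q'}(\R)$, it is zero.
Hence $U=0$, and (\ref{dU}) gives $\psi^\infty=0$.

If $s=1$, it follows that $\|\psi(t)\|_2\to0$.
By (\ref{pot}), the conserved energy in (\ref{energy}) is then zero, and so $u\equiv0$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{BGTV}
N. Burq, V. Georgiev, N. Tzvetkov and N. Visciglia,
{\it $H^1$ scattering for mass-subcritical NLS with short-range nonlinearity and initial data in $\Sigma$},
Ann. Henri Poincar\'e {\bf 24} (2023), 1355--1376.

\bibitem{GV85}
J. Ginibre and G. Velo,
{\it The global Cauchy problem for the non linear Klein--Gordon equation},
Math. Z. {\bf 189} (1985), 487--505.

\bibitem{GV87}
J. Ginibre and G. Velo,
{\it Conformal invariance and time decay for non linear wave equations I, II},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 47} (1987), 221--261, 263--276.

\bibitem{GV95}
J. Ginibre and G. Velo,
{\it Generalized Strichartz inequalities for the wave equation},
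J. Funct. Anal. {\bf 133} (1995), 50--68.

\bibitem{G73}
R. T. Glassey,
{\it On the asymptotic behavior of nonlinear wave equations},
Trans. Amer. Math. Soc. {\bf 182} (1973), 187--200.

\bibitem{GP}
R. T. Glassey and H. Pecher,
{\it Time decay for nonlinear wave equations in two space dimensions},
Manuscripta Math. {\bf 38} (1982), 387--400.

\bibitem{H01}
K. Hidano,
{\it Scattering problem for the nonlinear wave equation in the finite energy and conformal charge space},
J. Funct. Anal. {\bf 187} (2001), 274--298.

\bibitem{KTW}
M. Kato, H. Takamura and K. Wakasa,
{\it The lifespan of solutions of semilinear wave equations with the scale-invariant damping in one space dimension},
Differential Integral Equations {\bf 32} (2019), 659--678.

\bibitem{LS}
L. Li and R. Shen,
{\it Energy distribution of solutions to defocusing semi-linear wave equation in higher dimensional space},
preprint (2021).

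\bibitem{P82}
H. Pecher,
{\it Decay of solutions of nonlinear wave equations in three space dimensions},
J. Funct. Anal. {\bf 46} (1982), 221--229.

\bibitem{SSS}
A. Seeger, C. D. Sogge and E. M. Stein,
{\it Regularity properties of Fourier integral operators},
Ann. of Math. (2) {\bf 134} (1991), 231--251.

\bibitem{S68}
W. A. Strauss,
{\it Decay and asymptotics for $\Box u=F(u)$},
J. Funct. Anal. {\bf 2} (1968), 409--457.

\bibitem{TY}
Y. Tsutsumi and K. Yajima,
{\it The asymptotic behavior of nonlinear Schr\"odinger equations},
Bull. Amer. Math. Soc. (N.S.) {\bf 11} (1984), 186--188.

\bibitem{WY}
D. Wei and S. Yang,
{\it On the global behaviors for defocusing semilinear wave equations in $\R^{1+2}$},
Anal. PDE {\bf 15} (2022), 2121--2151.

\bibitem{Y1}
S. Yang,
{\it Global behaviors of defocusing semilinear wave equations},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 55} (2022), 405--428.

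\bibitem{Y2}
S. Yang,
{\it Pointwise decay for semilinear wave equations in $\R^{3+1}$},
J. Funct. Anal. {\bf 283} (2022), 109486.

\end{thebibliography}

\end{document}
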